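\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fl}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
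\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sspan}{span}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.}}

\begin{document}
\title[Parabolic induction without weights]{Parabolic induction without weights over twisted affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B65, 17B67.}
\thanks{Key Words: Non-weight Modules; Parabolic Induction; Twisted Affine Lie Superalgebras.}

\begin{abstract}
Yousofzadeh proved that a hybrid irreducible finite weight module over a twisted affine Lie superalgebra is induced from a cuspidal module over a finite dimensional Levi subalgebra. We remove the assumption that the module has a weight space decomposition. Weight multiplicities are replaced by ranks over prime quotients of $U(\fh)$, and we show that an arbitrary hybrid irreducible module is induced in this way if and only if one of its multiplicities is finite. Outside type $D(2,\ell)^{(2)}$, the same condition characterizes all parabolically induced irreducible modules. For twisted and untwisted types and every level, we reduce the classification of irreducible modules with finite multiplicities to finite dimensional Lie superalgebras. We also prove versions for modules which are not irreducible.
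\end{abstract}
\maketitle

\section{Introduction}
We first explain the notions in which the results are expressed. Let $\fl=L\op\bC c\op\bC d$ be an affine Lie superalgebra, with loop superalgebra $L$, standard Cartan subalgebra $\fh$, root system $R\ni0$, root lattice $Q$ and null root $\delta$; see the Appendix. Put $S:=U(\fh)$. For an \emph{arbitrary} $S$-module $M$ and a prime ideal $\fq$ of $S$, set
\[M^\fq:=\{v\in M\mid \fq v=0\}\quad\hbox{and}\quad \mult_M(\fq):=\rank_{S/\fq}M^\fq .\]
We call $\mult_M(\fq)$ the \emph{multiplicity} of $\fq$ in $M$; it is the zeroth Bass number of commutative algebra. If $\fq$ is maximal, it is the dimension of a weight space. We say that $M$ has \emph{finite multiplicities} if all these numbers are finite. This holds for finite weight modules, that is, weight modules with finite dimensional weight spaces. It also holds for modules which are finitely generated over $S$, and these may have no weight vector at all.

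The lattice $Q$ acts on the prime ideals by translations $\fp\mapsto\fp_\beta$. If $M$ is an irreducible $\fl$-module, the primes of nonzero multiplicity lie in a single orbit $\{\fp_\beta\mid\beta\in Q\}$ (Proposition~\ref{pure}). By \emph{the multiplicities of $M$} we mean the numbers $\mult_M(\fp_\beta)$, some of which may be zero. For a weight module with a weight $\lambda$, they are the numbers $\dim M^{\lambda+\beta}$.

A nonzero additive map $\zeta:Q\to\bR$ gives, according to its sign, triangular decompositions $R=R^+\cup R^\circ\cup R^-$ and $\fl=\fl^+\op\fl^\circ\op\fl^-$. The Levi subalgebra $\fl^\circ$ is finite dimensional exactly when $\zeta(\delta)\neq0$. If $N$ is an irreducible $\fl^\circ$-module, on which we let $\fl^+$ act by zero, then
\[\widetilde N:=U(\fl)\ot_{U(\fl^\circ\op\fl^+)}N\]
has a unique irreducible quotient $\Ind(N)$, which is called \emph{parabolically induced}. The same definition applies with $\fl^\circ$ in place of $\fl$, for maps which do not vanish on $R^\circ$. An irreducible module is \emph{cuspidal} if it is not parabolically induced.

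The twisted affine Lie superalgebras considered in \cite{Y1} are
\begin{equation}\label{types}
\begin{gathered}
A(2k,2\ell-1)^{(2)},\qquad A(2k-1,2\ell-1)^{(2)}\ \ ((k,\ell)\neq(1,1)),\\
A(2k,2\ell)^{(4)},\qquad D(k+1,\ell)^{(2)},
\end{gathered}
\end{equation}
with $k,\ell\geq1$. On an irreducible module, the root vectors of an even real root act either injectively or locally nilpotently, and we call the root \emph{injective} or \emph{locally nilpotent} accordingly. The module is \emph{hybrid} if, for each even real root $\alpha$, the set $\alpha+\bZ\delta$ contains even roots of both kinds. The main theorem of \cite[Thm.~5.9]{Y1} says that a hybrid irreducible finite weight module is induced from a cuspidal finite weight module over a finite dimensional Levi subalgebra. We prove the following, in which no weight space decomposition is assumed.

\begin{itemize}
\item[(A)] \emph{For the types \eqref{types}, a hybrid irreducible module is induced from a cuspidal module over a finite dimensional Levi subalgebra if and only if at least one of its multiplicities is finite. If one of them is finite and nonzero, then all are finite} (Theorem~\ref{main}).
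\item[(B)] \emph{For the types \eqref{types} other than $D(2,\ell)^{(2)}$, an irreducible module is parabolically induced if and only if at least one of its multiplicities is finite. For $D(2,\ell)^{(2)}$ there are exceptions, and all of them are loop modules} (Theorem~\ref{dichotomy}).
\item[(C)] \emph{For every affine Lie superalgebra, an irreducible module with finite multiplicities is either induced from a cuspidal module over a finite dimensional Levi subalgebra, or is a loop module} (Theorem~\ref{class}).
\end{itemize}

Loop modules are understood here in a wider sense than usual. They are the irreducible $\fl$-summands of irreducible modules over $U(L/fL)\ot\cD$, where $L/fL$ is a finite dimensional quotient of $L$ acting nontrivially and $\cD$ is the algebra of differential operators on $\bC^\times$.

Irreducibility can be dropped as well. Theorem~\ref{engine}, from which (C) is derived, does not assume it. As a consequence, every finite weight module of nonzero level is filtered by quotients of modules $\widetilde N$ with $N$ cuspidal, and is the direct sum of a smooth and a cosmooth module (Theorem~\ref{reducible}).

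Remark~\ref{examples} gives hybrid modules with finite multiplicities and no weight vector, and shows that the condition in (A) is not automatic. As in \cite{Y1}, our results are reductions. We do not classify the non-weight modules over the finite dimensional Lie superalgebras which occur.

Section~2 reviews earlier work. In Section~3 we attach to a module a weight module over a larger field. The latter is not known in advance to be irreducible, so in Section~4 we develop arguments which do not need irreducibility. The main one is a dimension count which produces an identity of degree three in the action of $L$. Section~5 contains the proofs of (A) and (B). The Appendix lists the facts on affine Lie superalgebras that we use.

\section{Review of the literature}
Irreducible finite weight modules over reductive Lie algebras were classified by Fernando \cite{F} and Mathieu \cite{M2}. Dimitrov, Mathieu and Penkov \cite{DMP} extended the reduction to cuspidal modules to finite dimensional Lie superalgebras. For affine Lie algebras, loop modules go back to Chari and Pressley \cite{CP1}. Nonzero level is treated in \cite{FT}, and all levels in \cite{DG}. Recently Huang and Luo \cite{HL} showed that a nontrivial irreducible finite weight module over an affine Lie algebra either has a period, that is, an automorphism shifting $d$, or has unbounded multiplicities along a line parallel to $\delta$. They also gave a classification up to isomorphism.

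Untwisted affine Lie superalgebras are studied in \cite{EF,CFR}. For the twisted ones, the hybrid case \cite{Y1} was followed by work on tight modules \cite{Y2}, quasi-integrable modules \cite{Y3,DKY}, integrable modules of level zero \cite{KRY} and modules with bounded weight multiplicities \cite{Y4}. All these classification results concern finite weight modules. For weight modules, (B) includes the analogue of Futorny's conjecture that cuspidal modules have full support; see the introduction of \cite{DG}.

Modules which are free over $U(\fh)$ have been studied separately, by Nilsson \cite{N1,N2} for simple Lie algebras and, in rank one, by Cai, Tan and Zhao \cite{CTZ} for Kac--Moody algebras. Other non-weight modules over affine Lie algebras, including modules on which $d$ acts freely, are constructed in \cite{GZ,FGXZ}. Finite weight modules and torsion free modules of finite rank are the two extreme cases of (C).

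Several of our tools are borrowed. Lemma~\ref{lin} is the weighting functor of \cite{N2}, taken at a generic point. Claim~1 in Proposition~\ref{cubic} is an argument familiar from the Virasoro algebra \cite{M1}. The maps $\iota_j$ in Proposition~\ref{loop} are modelled on the covers of Billig and Futorny \cite{BF}. For weight modules over affine Lie algebras, the passage from a period to a loop module, growth estimates like Lemma~\ref{growth}, and the number operators used in Theorem~\ref{reducible} are found in \cite{HL}. Lemma~\ref{ray} is a standard $\mathfrak{sl}_2$ argument; see \cite[Pro.~4.4]{Y1} and \cite[Lem.~3.5]{HL}.

\section{Generic modules}
In this section and the next, $\fl$ is any affine Lie superalgebra as in the Appendix. Modules and submodules are $\bZ_2$-graded, homomorphisms are even, and root vectors are homogeneous for the parity. We use Dixmier's lemma: the endomorphisms of an irreducible module of countable dimension are scalars.

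We have $L=\bigoplus_{n\in\bZ}L[n]$, and $L$ is a module over $\bC[t^{\pm r}]$, where $r$ is the order of the twisting automorphism. The brackets of $L$ and of $\fl$ agree except in total degree zero. Since the underlying finite dimensional Lie superalgebra $\fg$ is perfect, in $L$ we have
\begin{equation}\label{perfect}
L[n]=\sum_{i\in J}[L[i],L[n-i]]\quad\hbox{for each set $J$ of $r$ consecutive integers.}
\end{equation}
A vector is \emph{smooth} if it is killed by $L[n]$ for all $n\gg0$, and \emph{cosmooth} if it is killed by $L[n]$ for all $n\ll0$. The vectors of either kind form a submodule. Each statement below has a mirror version in which the signs of the degrees are reversed.

\begin{lem}\label{window}
{\rm(i)} A vector killed by $L[j]$ for $2r$ consecutive positive integers $j$ is smooth.

{\rm(ii)} A vector which is both smooth and cosmooth is killed by $L$ and by $c$.
\end{lem}
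\pf (i) Let $a$ be the least of these integers and $P:=L[a]\op\cdots\op L[a+r-1]$. Let $P_p$ be the span of the iterated brackets of $p$ elements of $P$. Its degrees lie in $[pa,p(a+r-1)]$, and $\bC[t^{\pm r}]P_p=L$ by \eqref{perfect}. The subalgebra generated by $P+t^rP$ contains $t^{ri}P_p$ for $0\leq i\leq p$. Hence it contains $L[n]$ for $p(a+r-1)\leq n\leq p(a+r)$. These intervals cover all large $n$.

(ii) By \eqref{perfect}, the vector is killed by $L[n]$ for $n\neq0$. By \eqref{heis} it is killed by $c$, and then by $L[0]$.\qed

\medskip
We have $R\sub\dot R+\bZ\delta$ for a finite set $\dot R\ni0$. For $0\neq\dot\alpha\in\dot R$, put $L^{(\dot\alpha)}:=\bigoplus_n\fl^{\dot\alpha+n\delta}$.

\begin{lem}\label{nil}
Let $M$ be an $\fl$-module.

{\rm(i)} Let $y$ be an even root vector of weight $\alpha$. Assume either that $\alpha\notin\bZ\delta$, or that $\alpha\in\bZ^{>0}\delta$ and $M$ is smooth. Then the vectors killed by a power of $y$ form a submodule.

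{\rm(ii)} The vectors killed by all sufficiently long products of elements of $L^{(\dot\alpha)}$ form a submodule.
\end{lem}
\pf Let $y^qv=0$ and $x\in\fl$. In $y^pxv=\sum_i\binom pi(\ad y)^i(x)\,y^{p-i}v$, only the terms with $i>p-q$ occur. For large $i$, the element $(\ad y)^i(x)$ is zero in the first case, and kills $v,\ldots,y^{q-1}v$ in the second. This proves (i). Part (ii) follows in the same way, since $(\ad L^{(\dot\alpha)})^i\fl=0$ for large $i$.\qed

\medskip
For a prime ideal $\fp$ of $S$ and $\beta\in Q$, let $\fp_\beta$ be the image of $\fp$ under the automorphism $h\mapsto h-\beta(h)$. Once $\fp$ is fixed, we write
\[M^\beta:=M^{\fp_\beta},\qquad \mult(\beta)=\mult_M(\beta):=\mult_M(\fp_\beta),\qquad\Lambda:=\{\beta\in Q\mid\fp_\beta=\fp\}.\]
The function $\mult$ is constant on the cosets of $\Lambda$. For $y\in\fl^\alpha$ and $h\in\fh$ we have
\begin{equation}\label{shift}
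(h-\alpha(h))\,y=y\,h,\qquad\hbox{and so}\qquad yM^\beta\sub M^{\beta+\alpha}.
\end{equation}

\begin{deft}
An $\fl$-module $M$ is \emph{pure of type $\fp$} if $M=\sum_{\beta\in Q}M^\beta$ and each $M^\beta$ is torsion free over $S/\fp_\beta$.
\end{deft}

Distinct translates of $\fp$ are incomparable primes, so a pure module is the direct sum $\bigoplus_{\beta\in Q/\Lambda}M^\beta$. Its primes of nonzero multiplicity are its associated primes, namely the $\fp_\beta$ with $M^\beta\neq0$. By \eqref{shift}, the following submodules of a pure module are pure of the same type: those of Lemma~\ref{nil}, the smooth vectors, the cosmooth vectors, and the submodule generated by a vector of some $M^\beta$.

\begin{Pro}\label{pure}
{\rm(i)} Every nonzero $\fl$-module has a nonzero pure submodule. In particular, irreducible modules are pure.

{\rm(ii)} Let $M$ be irreducible and $z\in\fh$. If $\Lambda$ vanishes on $z$, there is $a\in\bC$ such that $z$ acts on each $M^\beta$ as $a+\beta(z)$. Otherwise, $z$ has no eigenvector in $M$.
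\end{Pro}
\pf (i) Choose an associated prime $\fp$ of the $S$-module $M$ with $\dim S/\fp$ minimal. A nonzero torsion element of $M^\beta$ would give an associated prime strictly containing $\fp_\beta$. So $\sum_\beta M^\beta$ is pure.

(ii) If $\Lambda$ vanishes on $z$, the operator equal to $z-\beta(z)$ on $M^\beta$ is well defined. It commutes with $\fl$ by \eqref{shift}, and hence is a scalar. If $z$ has an eigenvector, it has one in some $M^\beta$. Then $z-a\in\fp_\beta$ for some $a\in\bC$, which forces $\Lambda$ to vanish on $z$.\qed

\medskip
Let $M$ be pure of type $\fp$, let $K$ be the field of fractions of $S/\fp$, and let $\lambda:\fh\to K$ be the natural map. For $\beta\in Q$, the map $\lambda+\beta$ extends to a homomorphism $S\to K$ with kernel $\fp_\beta$ and image $S/\fp$. Using this homomorphism, set
\[Y^\beta:=K\ot_SM^\beta\quad\hbox{and}\quad Y=Y(M):=\bigoplus_{\beta\in Q}Y^\beta .\]
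Note that the sum runs over $Q$ and not over $Q/\Lambda$.

\begin{lem}\label{lin}
Let $y\in\fl^\alpha$ act by $1\ot y:Y^\beta\to Y^{\beta+\alpha}$. Then $Y$ is a weight module over $K\ot\fl$, in which $Y^\beta$ has weight $\lambda+\beta$ and dimension $\mult(\beta)$. The maps $M^\beta\to Y^\beta$ are injective. Finitely many weight vectors of $Y$ can be moved into their images by one nonzero scalar.
\end{lem}
\pf The operators are well defined by \eqref{shift}, and they satisfy the relations of $\fl$ because they do so on the spanning sets $1\ot M^\beta$. The rest follows from torsion freeness and by clearing denominators.\qed

\medskip
In particular, a root vector is injective or locally nilpotent on $Y$ exactly when it is so on $M$. Also, $Y$ is smooth, or has a nonzero smooth vector, exactly when $M$ has the same property. If a root vector of weight $\alpha$ is injective, then $\mult(\beta)\leq\mult(\beta+\alpha)$ for all $\beta$.

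We turn to parabolic induction. Given $\zeta$, choose $z\in\fh$ with $\beta(z)=\zeta(\beta)$ for all $\beta\in Q$. As $z$ is central in $\fl^\circ$, it acts on an irreducible $\fl^\circ$-module $N$ by a scalar $a$. It is diagonalizable on $\widetilde N$ with eigenvalues in $a+\bR^{\leq0}$, and $N$ is the eigenspace of $a$. This is why $\widetilde N$ has a unique irreducible quotient. If $\zeta(\delta)>0$, then $\widetilde N$ is smooth. We also need the following.
\begin{equation}\label{refine}
\parbox{4.1in}{If $\zeta(\delta)\neq0$ and $\eta:\sspan_\bZ R^\circ\to\bR$ is additive, there is $\zeta'$ with $\zeta'(\delta)=\zeta(\delta)$ which has the sign of $\zeta$ on $R\setminus R^\circ$ and the sign of $\eta$ on $R^\circ$.}
\end{equation}
Indeed, extend $\eta$ to $Q$ with $\eta(\delta)=0$. Then $\eta$ is bounded on $R$, while $|\zeta|$ has a positive lower bound on $R\setminus R^\circ$. So we may take $\zeta'=\zeta+\varepsilon\eta$ with $\varepsilon>0$ small.

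\begin{Pro}\label{ind}
Let $M$ be an irreducible $\fl$-module.
\begin{itemize}
\item[(i)] $M$ is induced with respect to $\zeta$ if and only if $\zeta(\Lambda)=0$ and $M^{\fl^+}:=\{v\in M\mid\fl^+v=0\}$ is nonzero. In this case $\mult(\beta)=0$ whenever $\zeta(\beta)$ is large.
\item[(ii)] If $M$ is induced from a finite dimensional Levi subalgebra, then it is induced from a cuspidal module over such a subalgebra.
\item[(iii)] Let $M\simeq\Ind(N)$ with $\dim\fl^\circ<\infty$. The following are equivalent: $M$ has finite multiplicities; $N$ has finite multiplicities; one multiplicity of $M$ is finite and nonzero.
\end{itemize}
\end{Pro}
\pf (i) Assume the two conditions. By Proposition~\ref{pure}(ii), $z$ is diagonalizable on $M$. A homogeneous eigenvector $v\in M^{\fl^+}$ generates $M$, so by the PBW theorem $U(\fl^\circ)v$ is the whole top eigenspace of $z$. Thus $M^{\fl^+}$ is this eigenspace, it is irreducible, and $M\simeq\Ind(M^{\fl^+})$. The converse and the last assertion follow from Proposition~\ref{pure}(ii).

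(ii) Write $M\simeq\Ind(N)$ with $\dim\fl^\circ$ minimal. If $N$ were induced from $N'$ with respect to some $\eta$, then $M$ would be induced from $N'$ with respect to the map $\zeta'$ of \eqref{refine}, whose Levi subalgebra is smaller.

(iii) As $N$ is a sum of some of the $M^\beta$, each condition implies the next. Assume the last one; after translating $\fp$, we have $0<\mult(0)<\infty$. Then
\[M=U(\fl^-)U(\fl^+)U(\fl^\circ)M^0 .\]
The eigenvalues of $z$ on $M$ are bounded above, and only finitely many PBW monomials of $U(\fl^\pm)$ have $\zeta$-degree in a given bounded interval. So each $M^\beta$ is a finite sum of spaces $uU_\gamma M^0$. Here $u$ is a product of root vectors, and $U_\gamma$ is spanned by the PBW monomials of $U(\fl^\circ)$ with weights in $\gamma+\Lambda$. By Dickson's lemma, the exponent vectors of these monomials have finitely many minimal elements. If $u_1,\ldots,u_p$ are the corresponding monomials, induction on the degree gives $U_\gamma=\sum_iu_iU_0$. Since $U_0M^0\sub M^0$, the space $uU_\gamma M^0$ has rank at most $p\,\mult(0)$.\qed

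\section{Modules having finite multiplicities}
The first proposition needs no finiteness assumption.

\begin{Pro}\label{smooth}
Let $M$ be a nonzero smooth pure module. Then one of the following holds:
\begin{itemize}
\item[(a)] $M^{\fl^+}\neq0$ for some $\zeta$ with $\zeta(\delta)=1$ and $\zeta(\Lambda)=0$;
\item[(b)] there are a nonzero pure submodule $M'$ and an integer $p>0$ such that $\mult_{M'}(\beta)\leq\mult_{M'}(\beta+p\delta)$ for all $\beta\in Q$.
\end{itemize}
\end{Pro}
\pf We may assume that $M$ is generated by one vector, which is killed by $L[n]$ for $n>n_0\geq0$. Let $\cB$ be the union of bases of the spaces $\fl^\alpha\cap\fl_0$ for $\alpha\notin\bZ^{\leq0}\delta$. By Lemma~\ref{nil}, the elements of $\cB$ of degree greater than $n_0$ are locally nilpotent on $M$.

For a nonzero pure submodule $M'$ and $\dot\alpha\in\dot R$, let $n(M',\dot\alpha)$ be the largest $n$ such that an element of $\cB$ of weight $\dot\alpha+n\delta$ is injective on $M'$, or $-\infty$ if there is none. These numbers are at most $n_0$, and they can only increase when $M'$ shrinks. So we can choose $M'$ such that they are the same for all its nonzero pure submodules. Let $\gamma_1,\ldots,\gamma_q$ be the weights $\dot\alpha+n(M',\dot\alpha)\delta$ with $n(M',\dot\alpha)\neq-\infty$.

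If $p\delta\in\Lambda+\sum_i\bZ^{\geq0}\gamma_i$ for some $p>0$, then (b) holds. Otherwise, Farkas' lemma in $\bQ\ot(Q/\Lambda)$ gives $\zeta$ with $\zeta(\Lambda)=0$, $\zeta(\delta)=1$ and $\zeta(\gamma_i)\leq0$ for all $i$. Then no element of $\cB\cap\fl^+$ is injective on a nonzero pure submodule of $M'$. Only finitely many of these elements have degree at most $n_0$. Applying Lemma~\ref{nil} to them in turn, we get a nonzero pure submodule on which every element of $\cB\cap\fl^+$ is locally nilpotent.

Take $0\neq w\in M^\beta$ in this submodule. All but finitely many root spaces of $\fl^+$ kill $w$, and $\cB\cap\fl^+$ is a basis of the even part of $\fl^+$. So $U(\fl^+)w$ is finite dimensional by the PBW theorem. A nonzero vector of $U(\fl^+)w\cap M^\gamma$ with $\zeta(\gamma)$ maximal lies in $M^{\fl^+}$.\qed

\begin{lem}\label{growth}
Let $M$ be a nonzero smooth pure module with no nonzero cosmooth vector. Then $\sup_{n\geq0}\mult(\beta-n\delta)=\infty$ for some $\beta\in Q$.
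\end{lem}
\pf Assume that all these suprema are finite. Take a nonzero weight vector $v\in Y(M)$, killed by $L[n]$ for $n>n_0\geq0$. Fix $p\geq r$, a basis $\cE$ of $\bigoplus_{|i|\leq p}L[i]$ consisting of root vectors, and $q\in r\bZ$ with $q>n_0+3p$. For $n\in r\bZ^{>0}$, $x,y\in\cE$ and $i\geq1$, put
\[x_i:=t^{-iq}x\quad\hbox{and}\quad y_i:=t^{iq-n}y.\]
For fixed $x,y,n$, all the vectors $x_iy_iv$ lie in one weight space. Its dimension is at most a number $b$ independent of $x,y,n$. Let $I:=b|\cE|^2+2$ and take $n>n_0+2Iq+2p$. There are $a_1,\ldots,a_I\in K$, not all zero, such that
\[\sum_ia_i=0\quad\hbox{and}\quad\sum_ia_ix_iy_iv=0\qquad(x,y\in\cE).\]
Let $j$ be the least index with $a_j\neq0$. For $u\in\cE$, put $u':=t^{n-jq}u$. Both $u'$ and $[u',x_i]$ have degree greater than $n_0$, so
\[u'x_iy_iv=[[u',x_i],y_i]v+(-1)^{|u||x|}x_i[u',y_i]v.\]
The double bracket has negative degree, so it has no central term and does not depend on $i$. For $i>j$, the element $[u',y_i]$ has degree greater than $n_0$. Summing with the coefficients $a_i$, we get $x_j[u',y_j]v=0$ for all $x\in\cE$. By the mirror version of Lemma~\ref{window}(i), $[u',y_j]v$ is cosmooth, and hence zero.

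If $\deg u+\deg y\neq0$, then $[u',y_j]=[u,y]$. So \eqref{perfect} gives $L[i]v=0$ for $0<|i|\leq p-r$. As $p$ is arbitrary, $v$ is cosmooth, a contradiction.\qed

\begin{deft}
A \emph{recurrence} in an $\fl$-module is a finitely supported family of vectors $(v_j)_{j\in\bZ}$, not all zero, such that $\sum_j(t^{rj}y)v_j=0$ for all $y\in L$.
\end{deft}

\begin{Pro}\label{cubic}
Let $M$ be a nonzero pure module with finite multiplicities which has no nonzero smooth vector and no nonzero cosmooth vector. Then $cM=0$ and $M$ has a recurrence.
\end{Pro}
\pf We work over $K$, in $Y=Y(M)$. Recall that $Q=\dot Q\op\bZ\delta$ with $\dot Q=\sspan_\bZ\dot R$. For a finite set $\Theta\sub\dot Q$, put
\[Y_\Theta[n]:=\bigoplus_{\dot\beta\in\Theta}Y^{\dot\beta+n\delta},\qquad Y_\Theta:=\bigoplus_{n\in\bZ}Y_\Theta[n],\qquad\Theta':=\Theta+\dot R.\]

\claim{1} \emph{If $n\neq0$ and $w\in Y_\Theta[n]$ is killed by $L[i-n]$ for all $|i|<2r$, then $w=0$. Moreover, $\dim Y_\Theta[n]$ is bounded in $n$.}

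By Lemma~\ref{window}(i), such a $w$ is smooth if $n<0$ and cosmooth if $n>0$. So for $n\neq0$, the space $Y_\Theta[n]$ embeds in the sum of $\dim\fg$ copies of $\bigoplus_{|i|<2r}Y_{\Theta'}[i]$.

\smallskip
Let $T:=K\ot L\ot L\ot L$ and define $\pi:T\to\End_KY$ by $\pi(y_1\ot y_2\ot y_3)=y_1y_2y_3$. Let $T(e,B)$ be spanned by the tensors whose three factors have degrees in $[-B,B]$ with sum $e$.

\claim{2} \emph{For fixed $e$ and $\Theta$, the subspace $\{u\in T(e,B)\mid\pi(u)Y_\Theta=0\}$ has codimension $O(B)$ as $B\to\infty$.}

Let $\cE$ be a basis of $E:=L[0]\op\cdots\op L[r-1]$ consisting of root vectors. Then $\cB:=\bigcup_jt^{rj}\cE$ is a basis of $L$. Let $u\in T(e,B)$, $y\in\cE$ and $|rj+\deg y|>3B$. When $t^{rj}y$ is moved to the right through $\pi(u)$, no bracket of degree zero occurs. Hence
\begin{equation}\label{move}
(t^{rj}y)\,\pi(u)=\sum_{y'}u_{y,y'}\,(t^{rj}y'),
\end{equation}
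where $y'$ runs over the elements of $\cB$ with $|\deg y'-\deg y|\leq3B$. Each $u_{y,y'}$ is a combination of products of at most three elements of $L$, and has degree $e+\deg y-\deg y'$. It depends linearly on $u$ and \emph{does not depend on $j$}. Impose on $u$ the conditions
\begin{align*}
u_{y,y'}\,Y_{\Theta'}[i-e-\deg y+\deg y']&=0&&\hbox{for all such $y,y'$ and all $|i|<2r$},\\
\pi(u)\,Y_\Theta[n]&=0&&\hbox{for $|n+e|\leq3B+2r$}.
\end{align*}
There are $O(B)$ conditions. By Claim~1, each is the vanishing of a linear map between spaces of bounded dimension.

Let $u$ satisfy them, and let $w\in Y_\Theta[n]$ with $|n+e|>3B+2r$. If $|i|<2r$ and $t^{rj}y$ has degree $i-n-e$, then \eqref{move} applies and $(t^{rj}y')w\in Y_{\Theta'}[i-e-\deg y+\deg y']$. So $(t^{rj}y)\pi(u)w=0$. By Claim~1, $\pi(u)w=0$. Thus $\pi(u)Y_\Theta=0$, which proves the claim.

\smallskip
Now fix a nonzero weight vector $v\in Y$. Choose $\Theta$ such that all products of at most three elements of $L$ map $v$ into $Y_\Theta$.

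\claim{3} $cM=0$.

Let $h_i$ be as in \eqref{heis}. The $\binom B2$ tensors $h_i\ot h_j\ot h_{-i-j}$ with $0<i<j\leq B$ lie in $T(0,2rB)$. By Claim~2, for large $B$ some nontrivial combination $u$ of them has $\pi(u)Y_\Theta=0$. If $(i,j)$ occurs in $u$, then $[h_{-i},[h_{-j},[h_{i+j},\pi(u)]]]$ is a nonzero multiple of $\lambda(c)^3$, and it kills $v$. So $\lambda(c)=0$, that is, $c$ lies in every $\fp_\beta$.

\smallskip
From now on $Y$ is a module over the Lie superalgebra $L$. For $p=1,2,3$, let $s_p$ be multiplication by $t^r$ in the $p$-th factor of $T$. Let $y^{(p)}$ be the adjoint action of $y\in L$ on that factor, with the usual sign rule, and put $\rho(y):=y^{(1)}+y^{(2)}+y^{(3)}$. The $s_p$ commute with these operators, and $\pi(\rho(y)u)=[y,\pi(u)]$.

\claim{4} \emph{There is a nonzero $g\in K[s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}]$ with $\pi(gT)v=0$.}

As $\rho(t^{rj}y)=\sum_ps_p^jy^{(p)}$, we have
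\[(s_1-s_2)(s_1-s_3)\,y^{(1)}=\rho(t^{2r}y)-(s_2+s_3)\rho(t^ry)+s_2s_3\,\rho(y),\]
and similarly for the other two factors. By \eqref{perfect}, $T$ is spanned by the spaces $y_1^{(1)}y_2^{(2)}y_3^{(3)}E^{\ot3}$. Put $\Delta:=\prod_{p\neq q}(s_p-s_q)$. It follows that
\[\Delta T\sub\rho(L)\rho(L)\rho(L)T_0,\]
where $T_0$ is spanned by the products of $E^{\ot3}$ with the monomials of degree at most $6$ in $s_1,s_2,s_3$. The space $T_0$ is graded and finite dimensional. The homogeneous Laurent polynomials of degree zero with exponents in $[-B,B]$ form a space of dimension at least $B^2$. Apply Claim~2 to their products with each element of a homogeneous basis of $T_0$. For large $B$, this gives $g_0\neq0$ with $\pi(g_0T_0)Y_\Theta=0$. By the choice of $\Theta$, we may take $g:=g_0\Delta$.

\smallskip
Write $g=\sum g_{j_1j_2j_3}s_1^{j_1}s_2^{j_2}s_3^{j_3}$. Claim~4 says that
\[\sum g_{j_1j_2j_3}(t^{rj_1}y_1)(t^{rj_2}y_2)(t^{rj_3}y_3)v=0\qquad(y_1,y_2,y_3\in L).\]
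If $Y$ had no recurrence, we could remove the three factors one after another, starting from the left. We would get $g_{j_1j_2j_3}v=0$ for all indices, which is false. So $Y$ has a recurrence $(v_j)$. Passing to weight components, we may assume that $v_j\in Y^{\beta-rj\delta}$ for some $\beta$. By Lemma~\ref{lin}, a nonzero multiple of it comes from a recurrence in $M$.\qed

\begin{Thm}\label{engine}
Let $M$ be a nonzero pure module with finite multiplicities, not necessarily irreducible. Then either $M^{\fl^+}\neq0$ for some $\zeta$ with $\zeta(\delta)\neq0$ and $\zeta(\Lambda)=0$, or $cM=0$ and $M$ has a recurrence.

In particular, if $V$ is any nonzero $\fl$-module with finite multiplicities on which $c$ is injective, then $V^{\fl^+}\neq0$ for a triangular decomposition with $\dim\fl^\circ<\infty$.
\end{Thm}
\pf If a nonzero vector is both smooth and cosmooth, it is killed by $L$ and $c$. It is then a recurrence with one term, and $cM=0$ by purity. If no nonzero vector is smooth or cosmooth, apply Proposition~\ref{cubic}. In the remaining case we may assume, by symmetry and by passing to a submodule, that $M$ is smooth and has no nonzero cosmooth vector. Alternative (b) of Proposition~\ref{smooth} would contradict Lemma~\ref{growth} for $M'$, so (a) holds. The last assertion follows from Proposition~\ref{pure}(i).\qed

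\medskip
We next identify the irreducible modules having a recurrence. Let $\cD$ be the algebra generated by $\theta^{\pm1}$ and $\partial$ with $[\partial,\theta]=\theta$. For $0\neq f\in\bC[t^{\pm r}]$, put $\cA_f:=U(L/fL)\ot\cD$. An $\cA_f$-module is the same as a module over the finite dimensional Lie superalgebra $L/fL\op(\bC\partial+\bC\theta)$ on which $\theta$ is invertible. It becomes an $\fl$-module through
\[y\mapsto(y+fL)\ot\theta^n\quad(y\in L[n]),\qquad c\mapsto0,\qquad d\mapsto\partial .\]
A \emph{loop module} is an irreducible $\fl$-submodule of an irreducible $\cA_f$-module $W$ with $LW\neq0$. We write $M(j)$ for the module $M$ with $d$ replaced by $d+j$.

\begin{Pro}\label{loop}
{\rm(i)} Every such $W$ is a finite direct sum of modules $M(j)$, $j\in\bZ$, for one irreducible $\fl$-module $M$. It has no nonzero smooth or cosmooth vector.

{\rm(ii)} Let $M$ be an irreducible $\fl$-module with $cM=0$ and $LM\neq0$ which has a recurrence. Then $M$ is a loop module, and it determines $W$ up to a rescaling of $\theta$.
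\end{Pro}
\pf (i) We may assume that $f=\sum_{j=0}^pa_jt^{rj}$ with $a_0a_p\neq0$. On $W$ we have
\begin{equation}\label{rec}
\sum_{j=0}^pa_j\theta^{-rj}\,(t^{rj}y)=0\qquad(y\in L).
\end{equation}
The vectors killed by $L$ form an $\cA_f$-submodule, which must be zero. By \eqref{rec}, it contains all smooth and all cosmooth vectors.

Let $V$ be a nonzero cyclic $\fl$-submodule. Then $\sum_{i\in\bZ}\theta^iLV$ is a nonzero $\cA_f$-submodule, so it is $W$. By \eqref{rec}, the terms with $0\leq i<rp$ suffice. Hence $W=\sum_{0\leq i<rp}\theta^iV$ is finitely generated over $\fl$, and has a maximal $\fl$-submodule $P$. We have $\bigcap_{i\in\bZ}\theta^iP=0$. If $w\in\bigcap_{0\leq i<rp}\theta^iP$, then $\theta^{-i}Lw\sub P$ for $0\leq i<rp$, and so for all $i$ by \eqref{rec}. Thus $Lw=0$ and $w=0$. Therefore $W$ embeds in the direct sum of the irreducible modules $W/\theta^iP\simeq(W/P)(i)$, $0\leq i<rp$.

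(ii) Consider the $\fl$-module $\Hom_\bC(L,M)$ of all linear maps. The formula
\[\iota_j(v)(y):=(-1)^{|v||y|}(t^{rj}y)v\]
defines a nonzero homomorphism $\iota_j:M(rj)\to\Hom_\bC(L,M)$. A recurrence $(v_j)$, which we may take of fixed parity, is a nonzero element of the kernel of $\sum_j\iota_j$ on $\bigoplus_jM(rj)$. If the $M(rj)$ were pairwise nonisomorphic, this kernel would contain one of them. So there is a least integer $q>0$ with $M(q)\simeq M$. Let $\tau$ be an even bijection of $M$ which commutes with $L$ and satisfies $[d,\tau]=q\tau$.

Put $W:=\bC[\theta^{\pm1}]\ot_{\bC[\tau^{\pm1}]}M$, where $\tau$ is identified with $\theta^q$, and let $d(\theta^i\ot v):=\theta^i\ot(d+i)v$. As an $\fl$-module, $W$ is the sum of the pairwise nonisomorphic modules $M(0),\ldots,M(q-1)$, which $\theta$ permutes cyclically. For $y\in L[n]$, put $y*w:=\theta^{-n}yw$. This action of $L$ commutes with $\theta$ and $\partial:=d$, and makes $W$ an irreducible module over $U(L)\ot\cD$.

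Define $\iota'_j:W\to\Hom_\bC(L,W)$ as before, using $*$. These maps are homomorphisms over $U(L)\ot\cD$, where $\cD$ acts on the values. The kernel of $\sum_j\iota'_j$ contains $(\theta^{rj}v_j)_j$, so it contains an irreducible submodule of $\bigoplus_jW$. By Dixmier's lemma, this submodule is $\{(a_jw)_j\mid w\in W\}$ for some scalars $a_j$. So $fL*W=0$ for $f:=\sum_ja_jt^{rj}\neq0$, and $M$ is a loop module.

Suppose that $M$ also embeds in another such module $W'$. By (i), $\Hom_\fl(M,W')$ is finite dimensional. So the operator $\phi\mapsto\theta^q\phi\tau^{-1}$ on it has an eigenvector $\phi$, with eigenvalue $a^q\neq0$, say. Then $\theta^i\ot v\mapsto(a^{-1}\theta)^i\phi(v)$ is an $\fl$-isomorphism $W\to W'$ which carries $\theta$ to $a^{-1}\theta$.\qed

\begin{Thm}\label{class}
An irreducible module $M$ over an affine Lie superalgebra has finite multiplicities if and only if one of the following mutually exclusive conditions holds:
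\begin{itemize}
\item[(i)] $M\simeq\Ind(N)$, where $N$ is a cuspidal module with finite multiplicities over a finite dimensional Levi subalgebra;
\item[(ii)] $M$ is a loop module, and the corresponding irreducible $\cA_f$-module has finite multiplicities.
\end{itemize}
\end{Thm}
\pf Let $M$ have finite multiplicities. If $LM=0$, then $M$ is one dimensional and is induced with respect to every $\zeta$, so (i) holds by Proposition~\ref{ind}(ii). Otherwise, apply Theorem~\ref{engine}. Its first alternative gives (i) by Proposition~\ref{ind}, and its second gives (ii) by Proposition~\ref{loop}. The converse follows from Proposition~\ref{ind}(iii) in case (i), and is clear in case (ii). The modules in (i) are smooth or cosmooth, and those in (ii) are not.\qed

\medskip
Quotients of finite weight modules are again finite weight modules. So for them Theorem~\ref{engine} can be iterated.

\begin{Thm}\label{reducible}
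Let $M$ be an arbitrary finite weight module of nonzero level.
\begin{itemize}
\item[(i)] $M$ is the union of a continuous well-ordered chain of submodules, starting at $0$, in which each successive quotient is a quotient of some $\widetilde N$, with $N$ a cuspidal finite weight module over a finite dimensional Levi subalgebra.
\item[(ii)] $M$ is the direct sum of its submodules of smooth and of cosmooth vectors.
\end{itemize}
\end{Thm}
\pf (i) By transfinite induction, it is enough to find one nonzero submodule of this kind when $M\neq0$. By Theorem~\ref{engine}, there is $\zeta$ with $\zeta(\delta)\neq0$ and $M^{\fl^+}\neq0$. Choose it with $\dim\fl^\circ$ minimal, and fix a basis of $\fl^\circ$ consisting of root vectors. By Lemma~\ref{nil}, there is a nonzero $\fl^\circ$-submodule $N'\sub M^{\fl^+}$, generated by a weight vector, on which each even basis vector of nonzero weight is injective or locally nilpotent.

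Suppose that a nonzero additive map $\eta:\sspan_\bZ R^\circ\to\bR$ is nonpositive on the weights of the injective ones. As at the end of the proof of Proposition~\ref{smooth}, the root vectors with $\eta>0$ then kill a nonzero vector of $N'$. By \eqref{refine}, this contradicts minimality. So the monoid generated by these weights is a subgroup of finite index in $\sspan_\bZ R^\circ$. The weight multiplicities of each submodule of $N'$ are constant on the cosets of this subgroup. Hence $N'$ has an irreducible submodule $N$. It is cuspidal, again by \eqref{refine} and minimality, and $U(\fl)N$ is the required submodule.

(ii) Let $h$ and $h_n$ be as in \eqref{heis}. For $n>0$, put $\nu_n:=h_{-n}h_n/[h_n,h_{-n}]$, the denominator being a nonzero scalar on $M$. The $\nu_n$ commute with each other and preserve the weight spaces. Moreover, $[\nu_n,h_n]=-h_n$, and $h_{\pm n}$ commutes with $\nu_i$ for $i\neq n$.

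Consider a quotient in (i). If $\zeta(\delta)>0$, the $h_n$ with $n>0$ are locally nilpotent on it. So the eigenvalues of all $\nu_n$ lie in $\bZ^{\geq0}$, and $\nu_n$ vanishes on a given weight space for large $n$. If $\zeta(\delta)<0$, the eigenvalues of all $\nu_n$ lie in $\bZ^{<0}$. Thus $M=M_+\op M_-$, where $M_+$ and $M_-$ are the sums of the joint generalized eigenspaces with all eigenvalues nonnegative and all negative, respectively. Both are stable under all $h_i$.

Let $v\in M_+$ be a weight vector. Only finitely many of the quotients have its weight. So for large $n$, $v$ has generalized $\nu_n$-eigenvalue $0$. Then $h_nv\in M_+$ has generalized eigenvalue $-1$, so $h_nv=0$. Let $x\in L^{(\dot\alpha)}$ with $\dot\alpha\neq0$. For large $n$ we get
\[h_nxv=\dot\alpha(h)(t^{rn}x)v\quad\hbox{and}\quad(h_n^2-\dot\alpha(h)h_{2n})xv=0.\]
On $M_-$, the operator $h_{2n}$ is injective and lowers the eigenvalues of $\nu_{2n}$, while $h_n^2$ preserves them. So $h_n^2-\dot\alpha(h)h_{2n}$ is injective on $M_-$, and hence $xv\in M_+$. It follows that $h_nxv=0$, and so $(t^{rn}x)v=0$, for large $n$. Since $\fg$ is simple, it is spanned by its weight spaces of nonzero weight and their brackets. Therefore $v$ is smooth. Symmetrically, $M_-$ is cosmooth, and Lemma~\ref{window}(ii) completes the proof.\qed

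\section{Modules over twisted affine Lie superalgebras}
In this section, $\fl$ is of one of the types \eqref{types} and $M$ is an arbitrary irreducible $\fl$-module. The even real roots generate a subgroup $Q'$ of index two in $Q$, which contains no odd root; see the Appendix.

\begin{lem}\label{ray}
If $\alpha$ is a locally nilpotent even real root and $\mult(\beta)<\infty$, then $\mult(\beta+j\alpha)=0$ for all large $j$.
\end{lem}
\pf Let $(x,y,h)$ be an $\mathfrak{sl}_2$-triple with $x\in\fl^\alpha$ and $y\in\fl^{-\alpha}$, and put $a:=(\lambda+\beta)(h)\in K$. Some power of $x$ kills $Y^\beta$. If the assertion fails, there are arbitrarily large $j$ for which $Y^{\beta+j\alpha}$ contains $w\neq0$ with $xw=0$. Then $y^jw\in Y^\beta$, while $x^jy^jw=j!\prod_{i=1}^j(a+j+i)\,w$ is nonzero for large $j$. This is a contradiction.\qed

\begin{lem}\label{holes}
Suppose that $LM\neq0$ and that one multiplicity of $M$ is finite.
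\begin{itemize}
\item[(i)] If all even real roots are injective, the multiplicities of $M$ are bounded.
\item[(ii)] Otherwise, $\mult$ vanishes on a translate of every finite subset of $Q$.
\end{itemize}
\end{lem}
\pf Since $[\fg_1,\fg_1]=\fg_0$, the odd elements of $L$ of degrees $1,\ldots,3r$ generate a subalgebra containing $L[n]$ for $r<n\leq3r$. Let $\gamma_1,\ldots,\gamma_q$ be the weights of a basis of root vectors of the odd part of $\bigoplus_{|i|\leq3r}L[i]$. By Lemma~\ref{window}, a vector killed by this basis is killed by $L$, and so is zero. Hence
\begin{equation}\label{odd}
\mult(\beta)\leq\sum_{i=1}^q\mult(\beta+\gamma_i)\qquad(\beta\in Q).
\end{equation}
If $\beta\notin Q'$, then all $\beta+\gamma_i$ lie in $Q'$. After translating $\fp$, we have $\mult(0)<\infty$.

(i) Here $\mult$ is constant on $Q'$, and \eqref{odd} bounds it on the other coset.

(ii) By Lemma~\ref{ray}, the set $H:=\{\beta\in Q'\mid\mult(\beta)=0\}$ is nonempty. Let $\alpha$ be an even real root. Put $\gamma:=\alpha$ if $\alpha$ is locally nilpotent, and $\gamma:=-\alpha$ if it is injective. In both cases, each $\beta\in H$ satisfies $\beta+j\gamma\in H$ for all large $j$. So if $H$ contains a translate of a finite set $F$, it contains a translate of $F+\{0,\alpha\}$. Since the even real roots generate $Q'$, repeating this shows that $H$ contains a translate of every finite subset of $Q'$. Given a finite set $F\sub Q$, apply this to $Q'\cap(F+\{0,\gamma_1,\ldots,\gamma_q\})$ and use \eqref{odd}.\qed

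\begin{Pro}\label{induced}
If $\mult$ vanishes on a translate of every finite subset of $Q$, then $M$ is parabolically induced.
\end{Pro}
\pf We assume that $M$ is not induced with respect to any $\zeta$ with $\zeta(\delta)\neq0$. Put $\Sigma:=\{\beta\in Q\mid\mult(\beta)\neq0\}+\bZ\delta$.

\claim{1} \emph{Every finite subset of $Q$ has a translate disjoint from $\Sigma$.}

It suffices to find a finite set $G$ such that the vanishing of $\mult$ on $\beta+G$ implies its vanishing on $\beta+\bZ\delta$. By symmetry we only treat $\beta-\bZ^{\geq0}\delta$. If $M$ is not smooth, take $G:=\dot R+\{i\delta\mid0\leq i<2r\}$. For $n>0$, a vector of $M^{\beta-n\delta}$ is then killed by $L[n],\ldots,L[n+2r-1]$, so it is zero by Lemma~\ref{window}(i). If $M$ is smooth, our assumption and Proposition~\ref{ind}(i) exclude alternative (a) of Proposition~\ref{smooth}. So (b) holds with $M'=M$, and we take $G:=\{i\delta\mid0\leq i<p\}$.

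\smallskip
Let $\Phi$ be the set of those $0\neq\dot\alpha\in\dot R$ for which $L^{(\dot\alpha)}$ kills no nonzero vector.

\claim{2} \emph{There is $\zeta\neq0$ which vanishes on $\Lambda+\bZ\delta$ and is nonpositive on $\Phi$.}

Otherwise $\Lambda$, $\pm\delta$ and $\Phi$ generate $\bQ\ot Q$ as a convex cone. The monoid which they generate then contains $pQ$ for some $p>0$. The nonempty set $\Sigma$ is stable under addition of this monoid. So it meets every translate of a set of representatives of $Q/pQ$, contrary to Claim~1.

\smallskip
List the elements of $\dot R$ with $\zeta>0$ as $\dot\alpha_1,\ldots,\dot\alpha_n$, in decreasing order of $\zeta$. Each $\mathfrak n_i:=\sum_{j\leq i}L^{(\dot\alpha_j)}$ is an ideal of $\fl^+$. Suppose that $\mathfrak n_{i-1}$ kills a vector $w\neq0$; then it kills $U(\fl^+)w$. Since $\dot\alpha_i\notin\Phi$, Lemma~\ref{nil}(ii) shows that all long products of elements of $L^{(\dot\alpha_i)}$ kill $w$. A longest product which does not kill $w$ gives a nonzero vector killed by $\mathfrak n_i$. By induction $M^{\fl^+}\neq0$, and Proposition~\ref{ind}(i) applies.\qed

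\medskip
The next lemma uses the following known fact. Let $\fs$ be a simple Lie algebra over an algebraically closed field of characteristic zero, and $V$ an infinite dimensional finitely generated $\fs$-module. Then
\begin{equation}\label{gk}
\operatorname{GKdim}V\geq\rank\fs .
\end{equation}
Indeed, $2\operatorname{GKdim}V\geq\operatorname{GKdim}U(\fs)/\operatorname{Ann}V$ by the Gabber--Joseph inequality \cite[Ch.~9]{KL}. The right hand side is the dimension of a nonzero invariant closed cone in $\fs$. Such a cone contains the minimal nilpotent orbit, whose dimension is at least $2\rank\fs$.

\begin{lem}\label{exception}
If $M$ has bounded multiplicities and all even real roots are injective, then $M$ is a loop module and $\fl=D(2,\ell)^{(2)}$.
\end{lem}
\pf The module $M$ is neither smooth nor cosmooth, so it is a loop module by Theorem~\ref{class}. Let $W\supseteq M$ be the corresponding $\cA_f$-module. By Proposition~\ref{loop}(i), $W$ is pure with bounded multiplicities, and all even real roots are injective on it. The operator $\theta$ satisfies \eqref{shift} with $\alpha=\delta$, so it acts on $Y(W)$. Hence $L/fL$ acts on $Y(W)$, an element $y\in L[n]$ acting as $\theta^{-n}y$.

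Suppose that $\fl\neq D(2,\ell)^{(2)}$. By the Appendix, $\fg_0$ has a $\sigma$-stable simple ideal $\fs$ whose weights span a lattice of rank $\varrho<\rank\fs$, and $\fs$ contains a real root vector $x$ of $\fl$ of degree zero. Let $\mathfrak m$ be the image in $L/fL$ of the loop algebra of $\fs$, and let $v\in Y(W)$ be a nonzero weight vector. As the multiplicities are bounded, the products of at most $n$ elements of $\mathfrak m$ map $v$ into a space of dimension $O(n^\varrho)$ over $K$.

By the Chinese remainder theorem, $\mathfrak m$ is a direct sum of algebras $\fs\ot\bC[t]/(t-a_i)^{p_i}$. The image of $x$ lies in the sum of the commuting copies $\fs\ot1$ of $\fs$. The vectors $x^nv$ are linearly independent, so one of these copies generates an infinite dimensional module from $v$. Its Gelfand--Kirillov dimension is at most $\varrho$. After extending $K$ to its algebraic closure, this contradicts \eqref{gk}.\qed

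\begin{Thm}\label{dichotomy}
An irreducible $\fl$-module $M$ has at least one finite multiplicity if and only if either $M$ is parabolically induced, or $\fl=D(2,\ell)^{(2)}$ and $M$ is a loop module with bounded multiplicities on which all even real roots are injective.

Moreover, for $a\in\bC$, an irreducible $\fl$-module which is torsion free of finite rank over $U(\fh)/(c-a)$ exists if and only if $\fl=D(2,\ell)^{(2)}$ and $a=0$. Such a module is cuspidal.
\end{Thm}
\pf A parabolically induced module has a zero multiplicity, by Proposition~\ref{ind}(i). Conversely, let one multiplicity be finite. If $LM=0$, then $M$ is one dimensional, and hence induced. Otherwise, combine Lemma~\ref{holes} with Proposition~\ref{induced} and Lemma~\ref{exception}.

A module as in the second part has $\fp=(c-a)$ and $\Lambda=Q$. So it is cuspidal by Proposition~\ref{ind}(i), and the first part gives $\fl=D(2,\ell)^{(2)}$ and $a=0$.

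It remains to construct such a module for $D(2,\ell)^{(2)}$. Here $\fg_0=\mathfrak{sl}_2\op\mathfrak{sl}_2\op\mathfrak{sp}_{2\ell}$, and $\dot\fh$ projects isomorphically onto a Cartan subalgebra of $\mathfrak{sl}_2\op\mathfrak{sp}_{2\ell}$. By \cite{N1,N2}, each of $\mathfrak{sl}_2$ and $\mathfrak{sp}_{2\ell}$ has an irreducible module which is free of rank one over the enveloping algebra of its Cartan subalgebra. Let $V_0$ be their tensor product, with the other copy of $\mathfrak{sl}_2$ acting by zero. An irreducible quotient $V$ of $U(\fg)\ot_{U(\fg_0)}V_0$ contains $V_0$ and is finitely generated over $U(\dot\fh)$.

For $f=t^2-1$ we have $L/fL\simeq\fg$. The space $\bC[\partial]$, with $\theta\cdot p(\partial):=p(\partial-1)$, is an irreducible $\cD$-module. So $V\ot\bC[\partial]$ is an irreducible $\cA_f$-module of finite positive rank over $U(\fh)/(c)$. One of its irreducible $\fl$-summands has positive rank, and this summand is torsion free because it is pure.\qed

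\medskip
We can now extend \cite[Thm.~5.9]{Y1} to arbitrary modules, with a hypothesis which is also necessary.

\begin{Thm}\label{main}
For a hybrid irreducible $\fl$-module $M$, not assumed to be a weight module, the following are equivalent:
\begin{itemize}
\item[(i)] at least one multiplicity of $M$ is finite;
\item[(ii)] there are a triangular decomposition with finite $R^\circ$ and a cuspidal $\fl^\circ$-module $N$ such that $M\simeq\Ind(N)$.
\end{itemize}
If one multiplicity of $M$ is finite and nonzero, then both $M$ and $N$ have finite multiplicities.
\end{Thm}
\pf Assume (i). As $M$ has a locally nilpotent even real root, Theorem~\ref{dichotomy} shows that $M$ is induced with respect to some $\zeta\neq0$. Since $Q'$ has finite index in $Q$, there is an even real root $\alpha$ with $\zeta(\alpha)>0$. Suppose that $\zeta(\delta)=0$. Then all root vectors with weights in $\alpha+\bZ\delta$ kill $M^{\fl^+}$. By Lemma~\ref{nil}, all even roots in $\alpha+\bZ\delta$ are locally nilpotent, although $M$ is hybrid. So $\zeta(\delta)\neq0$, and Proposition~\ref{ind}(ii) gives (ii). The converse and the last assertion follow from parts (i) and (iii) of Proposition~\ref{ind}.\qed

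\begin{rem}\label{examples}
(i) Outside a countable set of levels, every module $\Ind(N)$ with $\zeta(\delta)>0$ is hybrid. Indeed, let $\gamma$ be an even real root. For large $n$, the roots $\pm\gamma+nr\delta$ are locally nilpotent. If $\gamma-nr\delta$ is locally nilpotent too, then $\lambda$ takes an integer value on its coroot, by $\mathfrak{sl}_2$-theory in $Y$. The coroots for two consecutive values of $n$ differ by a fixed nonzero multiple of $c$.

(ii) Each of the types \eqref{types} has hybrid irreducible modules with finite multiplicities and no weight vector. Take $\alpha:=2\delta_1$ in type $A(2k-1,2\ell-1)^{(2)}$ and $\alpha:=\epsilon_1$ otherwise. Choose $\zeta$ with $\zeta(\delta)=1$ and $R^\circ=\{0,\pm\alpha\}$, so that $\fl^\circ=\mathfrak{sl}_2\op\ker\alpha$. Let the $\mathfrak{sl}_2$-triple $(x,y,h)$ act on $N:=\bC[h]$ by
\[x\cdot p(h):=p(h-2),\qquad y\cdot p(h):=-\tfrac14h(h+2)\,p(h+2),\]
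and let $\ker\alpha$ act by a character whose level is as in (i). The module $N$ is irreducible because $x-1$ lowers degrees by one. By Proposition~\ref{ind}(iii), $\Ind(N)$ is as required.

(iii) Condition (i) of Theorem~\ref{main} can fail. We use a tensor product of the kind considered in \cite{CP2,GZ}. Let $X=\Ind(N)$ be hybrid, with $\zeta(\delta)>0$ and $\fl^\circ=\fh$. Let $\fl':=L\op\bC c$ act on the adjoint module $\fg$ through $t=1$ and $c=0$. The elements of large degree kill any given finite subset of $X$, and they generate $\End_\bC\fg$ on $\fg$. So each nonzero $\fl'$-submodule of $X\ot\fg$ is $X'\ot\fg$ for an $\fl'$-submodule $X'$. As $X'$ contains a nonzero vector killed by $\fl^+$, we have $X'=X$.

Thus $X\ot\fg$ is irreducible over $\fl'$, and it embeds in any irreducible quotient $M$ of $U(\fl)\ot_{U(\fl')}(X\ot\fg)$. The module $M$ has the same locally nilpotent roots as $X$, so it is hybrid. It is neither smooth nor cosmooth. So it is not induced from a finite dimensional Levi subalgebra, and all its multiplicities are infinite.
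\end{rem}

\appendix
\section{Affine Lie superalgebras}
We use the construction of \cite[App.~A]{Y1}. Let $\fg$ be a finite dimensional basic classical simple Lie superalgebra or simple Lie algebra over $\bC$, with a nondegenerate even supersymmetric invariant form $\kappa$. Let $\sigma$ be an automorphism of finite order $r\geq1$ preserving $\kappa$. Put
\[L[n]:=\{x\in\fg\mid\sigma(x)=e^{2\pi in/r}x\}\ot t^n,\qquad L:=\bigoplus_{n\in\bZ}L[n].\]
The affine Lie superalgebra is $\fl=L\op\bC c\op\bC d$, where $c$ is central and
\[[x\ot t^p,y\ot t^q]=[x,y]\ot t^{p+q}+p\,\delta_{p+q,0}\,\kappa(x,y)c,\qquad[d,x\ot t^p]=p\,x\ot t^p.\]

Let $\dot\fh$ be a Cartan subalgebra of the reductive Lie algebra $\fg_0^\sigma$, and $\fh:=\dot\fh\op\bC c\op\bC d$. Let $\dot R$ be the set of $\dot\fh$-weights of $\fg$, and let $\delta$ be the functional which is $1$ on $d$ and $0$ on $\dot\fh\op\bC c$. We put $Q:=\sspan_\bZ\dot R\op\bZ\delta$; for the types \eqref{types}, this is $\sspan_\bZ R$. A basis of $Q$ is linearly independent over $\bC$. The space $\dot\fh$ is nonzero, and $\kappa$ is nondegenerate on it. So we can fix $h\in\dot\fh$ with $\kappa(h,h)\neq0$ and $\dot\alpha(h)\neq0$ for all $0\neq\dot\alpha\in\dot R$. Then
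\begin{equation}\label{heis}
h_n:=h\ot t^{rn}\quad\hbox{satisfy}\quad[h_p,h_q]=rp\,\delta_{p+q,0}\,\kappa(h,h)\,c.
\end{equation}

For the types \eqref{types}, the roots are listed in \cite[Tables~1, 2]{Y1} in terms of $\delta$, $\epsilon_1,\ldots,\epsilon_k$ and $\delta_1,\ldots,\delta_\ell$. The even real roots are the even roots outside $\bZ\delta$. Each has a one dimensional root space and an $\mathfrak{sl}_2$-triple. Those tables give the following description of the group $Q'$ generated by them; equal indices are allowed.

\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
Type & Generators of $Q'$ & Coset of the odd roots\\
\hline
$A(2k,2\ell-1)^{(2)}$ & $\delta,\ \epsilon_i,\ \delta_j\pm\delta_s$ & $\delta_1+Q'$\\
\hline
$A(2k-1,2\ell-1)^{(2)}$ & $\delta,\ \epsilon_i\pm\epsilon_p,\ \delta_j\pm\delta_s$ & $\epsilon_1+\delta_1+Q'$\\
\hline
$A(2k,2\ell)^{(4)}$ & $2\delta,\ \epsilon_i,\ \delta_j+\delta$ & $\delta+Q'$\\
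\hline
$D(k+1,\ell)^{(2)}$ & $\delta,\ \epsilon_i,\ \delta_j\pm\delta_s$ & $\delta_1+Q'$\\
\hline
\end{tabular}
\end{center}

\noindent In each case $Q'$ has index two in $Q$, and the last column is the nontrivial coset.

The data used in Lemma~\ref{exception} are read off from \cite[App.~A]{Y1}. The following table covers all the types \eqref{types} except $D(2,\ell)^{(2)}$.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $\fs$ & $\rank\fs$ & $\varrho$ & Weight of $x$\\
\hline
$A(2k,2\ell-1)^{(2)},\ A(2k,2\ell)^{(4)}$ & $\mathfrak{sl}_{2k+1}$ & $2k$ & $k$ & $\epsilon_1$\\
\hline
$A(2k-1,2\ell-1)^{(2)},\ k\geq2$ & $\mathfrak{sl}_{2k}$ & $2k-1$ & $k$ & $\epsilon_1-\epsilon_2$\\
\hline
$A(2k-1,2\ell-1)^{(2)},\ \ell\geq2$ & $\mathfrak{sl}_{2\ell}$ & $2\ell-1$ & $\ell$ & $\delta_1-\delta_2$\\
\hline
$D(k+1,\ell)^{(2)},\ k\geq2$ & $\mathfrak{so}_{2k+2}$ & $k+1$ & $k$ & $\epsilon_1$\\
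\hline
\end{tabular}
\end{center}

\end{document}
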